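\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Calibrating the Maximum Entry-Wise Deviation to Test the Goodness-of-Fit of Arbitrary Stochastic Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Zhang, Qin, Yan and Zhu test the fit of a stochastic block model through the largest standardized count of edges between a node and a community. Their Gumbel limit is stated for dense networks with $k=o(n/\log^2 n)$ communities of restricted sizes. In this article, we remove all of these conditions. When each count is replaced by a randomized normal score, the Gumbel limit holds uniformly over all $1\le k\le n$, all membership vectors and all probability matrices. The resulting test detects a single deviant count at the optimal threshold, including the constant. We also find the null distribution of the original statistic at every density, assuming only that the smallest community grows. Finally, we prove a uniform Gumbel limit for the Poisson degree-corrected block model with unknown and arbitrary degree parameters.
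\end{abstract}

\section{Introduction}

Community detection is most often carried out under the stochastic block model of Holland, Laskey and Leinhardt (1983). The model has a membership vector $\sigma:[n]\to[k]$ and a symmetric matrix $B\in[0,1]^{k\times k}$. The entries $A_{ij}$, $i<j$, of the adjacency matrix are independent Bernoulli variables with means $B_{\sigma(i)\sigma(j)}$. The fitted communities are hard to interpret when the model is wrong, so a test of its fit is needed.

Existing limit theorems for such tests restrict the parameters. Bickel and Sarkar (2016) gave a spectral test for $k=1$, and Lei (2016) extended it to dense networks with $k=o(n^{1/6})$. Hu, Zhang, Qin, Yan and Zhu (2021), adapting an idea of Jiang (2004), introduced the maximum entry-wise deviation $L_n$. Their Theorem 1 states a Gumbel limit when $k=o(n/\log^2n)$, the matrix $B$ has distinct rows and entries bounded away from 0 and 1, and all community sizes lie between $C_1n/k$ and $C_2n^2/(k^2\log^2n)$. They left open the cases of sparse networks and of unknown degree parameters.

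The closest later work is that of Wu, Lan, Feng and Tsai (2025), who average randomly sampled deviations before taking the maximum. Their Gumbel limit is stated for $n\min B_{uv}\to\infty$ and $k=o\{(n/\log n)^{c}\}$ with $c<1/2$, under the same size conditions; they also comment on bounded degrees. The eigengap test of Wu, Ding, Zhang, Lan and Tsai (2026) requires $n^{1/3}\max B_{uv}/k^2\to\infty$. For degree-corrected models, Zhang and Amini (2023) give a chi-square test for fixed $k$, and Jin, Ke, Tang and Wang (2025) use cycle counts. Karwa et al.\ (2016) condition on sufficient statistics and obtain critical values by Monte Carlo.

In this article, we show that none of the conditions on $(k,\sigma,B)$ is needed once the deviations are put on the right scale. After this calibration, their maximum is distributed like the maximum of independent absolute normal variables, up to an error $C(nk)^{-1/50}$ with an absolute constant $C$ (Theorem \ref{thm:null}). This covers bounded degrees, communities of bounded size, and matrices $B$ whose entries have different orders of magnitude. The calibrated and original statistics are asymptotically equivalent when all counts have variance much larger than $\log^3n$. For smaller variances the original Gumbel limit can fail, even under the conditions of Hu et al.\ (2021). Theorem \ref{thm:raw} gives the distribution that replaces it.

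Several ingredients are known. The scores are a variant of the randomized quantile residuals of Dunn and Smyth (1996). Lancichinetti, Radicchi and Ramasco (2010) used hypergeometric tails of node-to-community counts to assess communities. Extreme degrees of Erd\H{o}s--R\'enyi graphs were studied by Bollob\'as (1980), and through the Stein--Chen method by Barbour, Holst and Janson (1992) and Malinovsky (2022). Our new tool is a Poisson approximation for the conditioned counts whose error depends only on the largest tail probability (Proposition \ref{prop:poisson}).

Section \ref{sec:test} defines the test, gives its null distribution and power, and then treats the original statistic. Section \ref{sec:dc} covers the degree-corrected model, and Section \ref{sec:disc} lists what remains open. The proofs are in the supplementary materials.

\section{A calibrated goodness-of-fit test for the stochastic block model}\label{sec:test}

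We consider the two testing problems of Hu et al.\ (2021):
\begin{enumerate}[(1)]
\item $H_0:k=k_0$ against $H_1:k>k_0$;
\item $H_0:\sigma=\sigma_0$ against $H_1:\sigma\ne\sigma_0$.
\end{enumerate}
Fix a hypothetical $\sigma_0$ with community sizes $n_1,\dots,n_{k_0}\ge1$. For $u\le v$, the \emph{block} $(u,v)$ is the set of pairs $\{i,j\}$ of distinct nodes with $\sigma_0(i)=u$ and $\sigma_0(j)=v$. Let $\cM$ be the list of the edge counts of all blocks. In each block we \emph{mark} the edges if they form at most half of the pairs, and the non-edges otherwise.

An \emph{entry} $\alpha=(i,v)$ consists of a node and a community. It belongs to the block joining $\sigma_0(i)$ and $v$. Suppose that this block has $N_\alpha$ pairs, of which $M_\alpha\le N_\alpha/2$ are marked. Let $S_\alpha$ be the set of pairs joining $i$ to community $v$, let $s_\alpha=|S_\alpha|$, and let $X_\alpha$ be the number of marked pairs in $S_\alpha$.

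Under the null hypothesis and given $\cM$, the marked sets of the blocks are independent and uniformly distributed, whatever $B$ is. Hence $X_\alpha\sim\Hyp(N_\alpha,s_\alpha,M_\alpha)$, with mean $\mu_\alpha=s_\alpha M_\alpha/N_\alpha$. Here $\Hyp(N,s,M)$ is the law of the overlap between a fixed $s$-subset and a uniform $M$-subset of an $N$-set, and $0/0=0$. In this notation the statistic of Hu et al.\ (2021) is
\[
L_n=\max_{\alpha}|\widehat\rho_\alpha|,\qquad
|\widehat\rho_\alpha|=\frac{|X_\alpha-\mu_\alpha|}{\sqrt{\mu_\alpha(1-M_\alpha/N_\alpha)}},
\]
and their test uses $T_n=L_n^2-2\log(2k_0n)+\log\log(2k_0n)$.

The calibrated statistic is computed as follows.
\begin{enumerate}[(a)]
\item In each community of size exactly two, discard the entries of the second node, since they are determined by $\cM$ and the entries of the first. Let $I$ be the set of remaining entries and $\nu=|I|$. Then $\nu\ge k_0n/2$, and $\nu=k_0n$ if no community has size two.
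\item Put $\widetilde X_\alpha=\max(X_\alpha,1)$ if $\mu_\alpha<1/2$, and $\widetilde X_\alpha=X_\alpha$ otherwise. Let $F_\alpha$ be the null distribution function of $\widetilde X_\alpha$ given $\cM$.
\item Draw independent uniform variables $\xi_\alpha$ on $(0,1)$. With $\Phi$ the standard normal distribution function, set
\begin{equation}\label{eq:score}
Z_\alpha=\Phi^{-1}\bigl\{(1-\xi_\alpha)F_\alpha(\widetilde X_\alpha-1)+\xi_\alpha F_\alpha(\widetilde X_\alpha)\bigr\}.
\end{equation}
\item Set $L_n^*=\max_{\alpha\in I}|Z_\alpha|$ and $T_n^*=(L_n^*)^2-2\log(2\nu)+\log\log(2\nu)$.
\end{enumerate}

\subsection{The asymptotic null distribution}

Each $Z_\alpha$ is exactly standard normal under the null hypothesis. The difficulty lies in their dependence: the counts in a block have a fixed total, and two counts may share a pair. The next theorem shows that this dependence never affects the limit of the maximum.

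\begin{theorem}\label{thm:null}
There is an absolute constant $C$ such that, for every $n$, $k_0$, $\sigma_0$ and $B$, under $H_0:k=k_0,\ \sigma=\sigma_0$,
\begin{equation}\label{eq:main}
\sup_{x\ge0}\bigl|P(L_n^*\le x\mid\cM)-\{2\Phi(x)-1\}^{\nu}\bigr|\le C\nu^{-1/50}.
\end{equation}
Consequently, as $n\to\infty$ along any sequence of stochastic block models,
\begin{equation}\label{eq:gumbel}
\frac{L_n^*}{\sqrt{\log(2\nu)}}\stackrel{P}{\longrightarrow}\sqrt2
\qquad\text{and}\qquad
P(T_n^*\le y)\longrightarrow\exp\Bigl\{-\frac1{2\sqrt\pi}e^{-y/2}\Bigr\}.
\end{equation}
\end{theorem}

For problem (2) at level $\delta$, we reject when $T_n^*$ exceeds the $1-\delta$ quantile of this Gumbel law. Alternatively, we may reject when $\{2\Phi(L_n^*)-1\}^\nu>1-\delta$. By the union bound, the size of the second rule is at most $-\log(1-\delta)$ for every $n$, and by \eqref{eq:main} it tends to $\delta$ uniformly. For problem (1), we replace $\sigma_0$ by an estimate $\widehat\sigma$. Then \eqref{eq:gumbel} holds whenever $\widehat\sigma$ equals $\sigma$ up to relabeling with probability tending to one.

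No continuous limit can hold for all $B$ without randomization, because $B=0$ gives a deterministic network. Replacing each $|Z_\alpha|$ by its infimum over $\xi_\alpha$ gives a non-randomized, conservative test. Step (b) is also needed for \eqref{eq:main}. Take $k_0=1$, condition on a single edge, and let $1-\Phi(x)=1/n$. Without step (b), $P(L_n^*\le x\mid\cM)$ would tend to $e^{-1}/4$ instead of $e^{-2}$.

Theorem \ref{thm:null} follows from a Poisson approximation. Call a $[0,1]$-valued function $g_\alpha$ on the support of $X_\alpha$ a \emph{tail function} if it is the sum of a nonnegative nondecreasing function and a nonnegative nonincreasing function, and if $g_\alpha(0)=g_\alpha(1)$ whenever $0<\mu_\alpha<1/2$.

\begin{proposition}\label{prop:poisson}
Work under the null hypothesis, conditionally on $\cM$. Let $g_\alpha$, $\alpha\in I$, be tail functions. Put $\tau_\alpha=Eg_\alpha(X_\alpha)$, $\Lambda=\sum_\alpha\tau_\alpha$ and $W=\sum_\alpha\one\{\xi_\alpha\le g_\alpha(X_\alpha)\}$. Then, for an absolute constant $C$,
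\[
d_{\rm TV}\{W,\operatorname{Poisson}(\Lambda)\}\le C\max_{\alpha\in I}\tau_\alpha^{1/48}.
\]
\end{proposition}

\subsection{The asymptotic power}

Now let the edges be independent with arbitrary probabilities. For an entry $\alpha$, let $q_\alpha$ be the average edge probability over $S_\alpha$, and let $p_\alpha$ be the average over its block. Define
\[
K_\alpha=s_\alpha\kl(q_\alpha,p_\alpha),\qquad
\kl(q,p)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}.
\]

\begin{theorem}\label{thm:power}
Fix $\epsilon\in(0,1)$ and let $n\to\infty$.
\begin{enumerate}[(i)]
\item Suppose that some $\alpha=\alpha_n\in I$ has $s_\alpha|q_\alpha-p_\alpha|\to\infty$ and $K_\alpha\ge(1+\epsilon)\log\nu$. Then $P(T_n^*\ge\epsilon\log\nu)\to1$.
\item Let $\sigma_0$ have $k_0\ge2$ communities of equal size. Let $B$ and $B'$ have entries in $(0,1)$ whose log-odds differ by a uniformly bounded amount, and suppose that $(n/k_0)\kl(B'_{uv},B_{uv})\le(1-\epsilon)\log\nu$ for all $u<v$. For $\alpha=(i,v)$ with $\sigma_0(i)<v$, let $P_\alpha$ be the model $(\sigma_0,B)$ with the edge probabilities on $S_\alpha$ changed to $B'_{\sigma_0(i)v}$. Then the smallest power of any test over the alternatives $P_\alpha$ is at most its size under $(\sigma_0,B)$ plus $o(1)$.
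\end{enumerate}
\end{theorem}

If $n/k_0\to\infty$, then $K_\alpha\sim(n/k_0)\kl(B'_{\sigma_0(i)v},B_{\sigma_0(i)v})$ under $P_\alpha$. So no test can lower the constant in the threshold $\log\nu$. The power theorem of Hu et al.\ (2021) assumes a dense network and $\max_\alpha s_\alpha(q_\alpha-p_\alpha)^2/\log n\to\infty$. Since $\kl(q,p)\ge2(q-p)^2$, part (i) covers all of their alternatives.

\subsection{The uncalibrated test statistic}

Proposition \ref{prop:poisson} also determines the null law of $L_n$ itself. Let $n_{\min}=\min_un_u$, and define
\[
\Lambda_n(x)=\sum_{\alpha}P(|\widehat\rho_\alpha|>x\mid\cM),\qquad
x_0=\max_{\alpha:\,0<\mu_\alpha<1/2}\frac{1-\mu_\alpha}{\sqrt{\mu_\alpha(1-M_\alpha/N_\alpha)}},
\]
where an empty maximum is zero. Both quantities can be computed from $\cM$.

\begin{theorem}\label{thm:raw}
There is an absolute constant $C$ such that, for every $n$, $k_0$, $\sigma_0$ and $B$, under the null hypothesis,
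\[
\sup_{x\ge0}\bigl|P(L_n\le x\mid\cM)-\one\{x\ge x_0\}\,e^{-\Lambda_n(x)}\bigr|\le Cn_{\min}^{-1/50}.
\]
\end{theorem}

For communities of comparable size, the error vanishes for all $k=o(n)$ and all $B$, and no randomization is involved. The error need not vanish when $n_{\min}$ is bounded. For example, suppose that the network has only four edges, all joining two given communities of size three. Then $L_n>0$ surely, while $x_0=0$ and $\Lambda_n(0)=6$.

\begin{corollary}\label{cor:raw}
Assume the null hypothesis and let $V_n=\min_{u,v}n_vB_{uv}(1-B_{uv})$.
\begin{enumerate}[(i)]
\item If $V_n/\log n\to\infty$, then $L_n/\sqrt{\log(2k_0n)}\to\sqrt2$ in probability.
\item If $V_n/\log^3n\to\infty$, then $T_n-T_n^*\to0$ in probability.
\item Let all communities have size $a$, where $a/\log^2n\to\infty$ and $a/\log^3n\to0$. Let $B_{uu}=p$ and $B_{uv}=q$ for $u\ne v$, with fixed $0<q<1/2$ and $q<p<1$. Then $T_n\to\infty$ in probability.
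\end{enumerate}
\end{corollary}

The models in (iii) satisfy all the conditions of Theorem 1 of Hu et al.\ (2021), so its Gumbel limit does not hold throughout the stated range. The moderate deviation lemma in their proof needs communities much larger than $\log^3n$.

\section{Extension to the degree-corrected stochastic block model}\label{sec:dc}

For unknown degree parameters we use the Poisson model of Karrer and Newman (2011), which Hu et al.\ (2021) also use to estimate these parameters. For $i<j$, the number $A_{ij}$ of edges is Poisson with mean $\omega_i\omega_jB_{\sigma(i)\sigma(j)}$. The number of loops at $i$ is Poisson with mean $\omega_i^2B_{\sigma(i)\sigma(i)}/2$, and $A_{ii}$ is twice that number. These counts are independent. The parameters $\omega_i\ge0$ and $B_{uv}\ge0$ are arbitrary.

In this section let $X_{iv}=\sum_{j:\sigma_0(j)=v}A_{ij}$. The nodes of community $u$ give an $n_u\times k_0$ table $(X_{iv})$. Write $d_i$ for its row totals, $m_{uv}$ for its column totals and $N_u$ for its grand total. Let $\mathcal D$ be the list of the margins of all these tables. Under the null hypothesis and given $\mathcal D$, we have $X_{iv}\sim\Hyp(N_u,d_i,m_{uv})$. Conditioning on degrees to remove $\omega$ is also the starting point of Zhang and Amini (2023).

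From each table, discard one row and one column with the largest totals, breaking ties by index. The discarded cells are determined by the others and by $\mathcal D$. There remain $\nu_{\rm d}=(n-k_0)(k_0-1)$ cells. Apply steps (b) and (c) to them, and let $L^*_{n,\rm d}$ be the largest absolute score.

\begin{theorem}\label{thm:dc}
There is an absolute constant $C$ such that, for every $2\le k_0<n$ and every $\sigma_0$, $B$ and $\omega$, under $H_0:k=k_0,\ \sigma=\sigma_0$,
\[
\sup_{x\ge0}\bigl|P(L^*_{n,\rm d}\le x\mid\mathcal D)-\{2\Phi(x)-1\}^{\nu_{\rm d}}\bigr|\le C\nu_{\rm d}^{-1/50}.
\]
In particular, \eqref{eq:gumbel} holds with $L^*_{n,\rm d}$ and $\nu_{\rm d}$ in place of $L_n^*$ and $\nu$.
\end{theorem}

The theorem allows hubs of any size, as well as isolated nodes. Its proof applies to any two-way table under the independence model with given margins. For such tables, Fuchs and Kenett (1980) proposed the largest residual as a test statistic, and Diaconis and Simper (2021) proved a Poisson limit for the number of zeros under conditions on the margins.

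\section{Discussion}\label{sec:disc}

For a given membership vector, the calibrated maximum deviation has the same limit under every stochastic block model. Several questions remain. A test of $k$ alone still relies on exact recovery of the labels. Theorem \ref{thm:power} gives no guarantee against alternatives in which all nodes of a hypothetical community have the same expected counts, such as merged communities in a balanced planted partition. Theorem \ref{thm:dc} does not cover Bernoulli edges with means $\omega_i\omega_jB_{\sigma(i)\sigma(j)}$, for which the margins are not sufficient. Finally, we have not optimized the exponent $1/50$, nor studied the finite-sample accuracy numerically.

\newpage
\renewcommand{\thesubsection}{S\arabic{subsection}}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}
\setcounter{subsection}{0}
\begin{center}{\Large\bf Supplementary Materials}\end{center}

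Throughout, $C$ and $c$ are positive absolute constants whose values may change. We write $\Delta g(x)=g(x+1)-g(x)$ and $(x)_m=x(x-1)\cdots(x-m+1)$.

\subsection{Preliminary lemmas}

The first three lemmas collect published results.

\begin{lemma}[Barbour, Holst and Janson, 1992, Lemma 1.1.1]\label{lem:stein}
For $\Lambda>0$ and a set $H$ of nonnegative integers, there is a function $f$ with $|\Delta f|\le1/\Lambda$ such that
$\Lambda f(j+1)-jf(j)=\one\{j\in H\}-P\{\operatorname{Poisson}(\Lambda)\in H\}$ for all $j\ge0$.
\end{lemma}

\begin{lemma}\label{lem:hyp}
Let $X\sim\Hyp(N,s,M)$. Its mean, variance and third cumulant are
\[
\mu=\frac{sM}N,\qquad b^2=\mu\Bigl(1-\frac MN\Bigr)\frac{N-s}{N-1},\qquad
\zeta=b^2\frac{(N-2s)(N-2M)}{N(N-2)}.
\]
\begin{enumerate}[(i)]
\item (Vatutin and Mikhailov, 1982.) $X$ is distributed as a sum of independent Bernoulli variables. Hence $b^2\le\mu$, $|\zeta|\le b^2$, $E(X-\mu)^4\le3b^4+b^2$ and $P(X=0)\le e^{-\mu}$.
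\item (Hoeffding, 1963.) $P(X\ge sq)\le\exp\{-s\kl(q,M/N)\}$ for $M/N\le q\le1$.
\item (Feller, 1943, applied to the sum in (i).) If $b\ge C$ and $0\le x\le cb$, then
\[
P(X-\mu>xb)=\{1-\Phi(x)\}\exp\Bigl\{\frac{\zeta x^3}{6b^3}+O\Bigl(\frac{x^4}{b^2}\Bigr)\Bigr\}\Bigl\{1+O\Bigl(\frac{1+x}b\Bigr)\Bigr\}.
\]
The lower tail satisfies the same formula with $-\zeta$ in place of $\zeta$.
\end{enumerate}
\end{lemma}

Consider the subsets of a given size of an $N$-set, under the uniform measure. On functions of such a subset define the self-adjoint operator
\[
\cL F=\frac1N\sum_{\text{transpositions }\vartheta}(F\circ\vartheta-F).
\]

\begin{lemma}\label{lem:hyper}
On subsets of size $s$, where $1\le s\le N/2$, if $\cL F=-\gamma F$, then $\|F\|_3\le(N/s)^{\gamma}\|F\|_2$.
\end{lemma}

\begin{proof}
The log-Sobolev inequality of Lee and Yau (1998), in the form given by Salez (2021, Theorem 5), states that $\operatorname{Ent}(F^2)\le-c_*E(F\cL F)$ with $c_*=(4/\log2)\log(N/s)$. By Diaconis and Saloff-Coste (1996, Theorem 3.5), it implies $\|e^{t\cL}F\|_q\le\|F\|_2$ whenever $q-1\le e^{4t/c_*}$. Take $q=3$ and $t=\log(N/s)$.
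\end{proof}

For a hypergeometric variable $X$ with mean $\mu$, put $\pi(w)=\min\{P(X\le w),P(X>w)\}$. Call an integer $w$ \emph{admissible} if $\pi(w)>0$ and at least one of $w\ge1$ and $\mu\ge1/2$ holds. A tail function $g$ can have $\Delta g(w)\ne0$ only at admissible $w$. In the next lemma it is essential that the exponent exceeds $1/2$.

\begin{lemma}\label{lem:decor}
Let $\Omega$ be a uniform $M$-subset of an $N$-set, and let $S,S'$ be fixed subsets of sizes $s,s'$, where $1\le s,s',M\le N/2$. Suppose either that $S\cap S'=\emptyset$, or that $|S\cap S'|=1$ and $N\le ss'$. Put
\[
X=|\Omega\cap S|,\qquad X'=|\Omega\cap S'|,\qquad r=\Bigl\{\frac{ss'}{(N-s)(N-s')}\Bigr\}^{1/2},
\]
and assume $r^4\le s/N$. Then, for every $w$ admissible for $X$,
\[
\|P(X>w\mid X')-P(X>w)\|_2\le Cr\,\pi(w)^{25/48}.
\]
In particular, $|\Cov(\one\{X>w\},\one_H)|\le Cr\,\pi(w)^{25/48}P(H)^{1/2}$ for every event $H$ determined by $X'$.
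\end{lemma}

\begin{proof}
\emph{Step 1: diagonalization.} We use orthogonal polynomials, in the manner of Diaconis, Khare and Saloff-Coste (2008). Let $\phi_m$, $0\le m\le\min(s,M)$, be the orthonormal polynomials of $X$, and let $\phi'_m$ be those of $X'$. On functions of $X$,
\begin{equation}\label{eq:gen}
\cL F(x)=N^{-1}\{(s-x)(M-x)\Delta F(x)-x(N-s-M+x)\Delta F(x-1)\}.
\end{equation}
This operator sends $x^m$ to $-\gamma_mx^m$ plus terms of lower degree, where $\gamma_m=m(N-m+1)/N\le m$. By self-adjointness, $\phi_m(X)$ is an eigenfunction of $\cL$ with eigenvalue $-\gamma_m$, and so is $\phi'_m(X')$. The $\gamma_m$ are distinct for $m\le N/2$. Therefore
\[
E\{\phi_m(X)\mid X'\}=\lambda_m\phi'_m(X'),\qquad E\{\phi'_m(X')\mid X\}=\lambda_m\phi_m(X),
\]
where $\lambda_m=E\phi_m(X)\phi'_m(X')$ if $m\le\min(s,s',M)$, and $\lambda_m=0$ otherwise.

For $1\le m\le\min(s,s',M)$, let $h_m$ be the coefficient of $x^m$ in $E\{(X')_m\mid X=x\}$. Define $h'_m$ in the same way with $X$ and $X'$ exchanged. Comparing leading coefficients gives $\lambda_m^2=h_mh'_m$.

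If the sets are disjoint, then $E\{(X')_m\mid X=x\}=(s')_m(M-x)_m/(N-s)_m$, so $h_m=(-1)^m(s')_m/(N-s)_m$. If they share one element, write $X'=Y+J$, where $J$ indicates that this element is in $\Omega$. Given $X$, the variables $Y$ and $J$ are independent, and $(X')_m=(Y)_m+mJ(Y)_{m-1}$. Hence
\[
E\{(X')_m\mid X=x\}=\frac{(s'-1)_m(M-x)_m}{(N-s)_m}+\frac{mx}{s}\,\frac{(s'-1)_{m-1}(M-x)_{m-1}}{(N-s)_{m-1}},
\]
which gives
\[
h_m=(-1)^m\frac{(s')_m}{(N-s)_m}\Bigl\{1-\frac{m(N-m+1)}{ss'}\Bigr\}.
\]
The last factor has absolute value at most $m$, because $N\le ss'$. Also $(s')_m/(N-s)_m\le\{s'/(N-s)\}^m$. Thus $|\lambda_m|\le mr^m$ in both cases.

Put $a_m=E\one\{X>w\}\phi_m(X)$, $p=s/N\le1/2$ and $\pi=\pi(w)$. Since $r^4\le p$, the square of the norm in the lemma satisfies
\begin{equation}\label{eq:levels}
\sum_{m\ge1}\lambda_m^2a_m^2\le r^2\Bigl\{a_1^2+\sum_{m\ge2}m^2p^{(m-1)/2}a_m^2\Bigr\}.
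\end{equation}
For $m\ge1$, replacing $\{X>w\}$ by its complement does not change $|a_m|$. So we may use whichever of the two events has probability $\pi$.

\emph{Step 2: degree one.} If $w\ge1$, then $\pi\le E(X)_2/2\le\mu^2/2$. If $\mu\ge1/2$, then $\pi\le1/2\le2\mu^2$. As $b^2\ge\mu/4$, admissibility gives $\pi\le32b^4$. By H\"older's inequality and Lemma \ref{lem:hyp}(i),
\[
a_1^2\le\pi^{3/2}(3+b^{-2})^{1/2}\le C\pi^{5/4}.
\]

\emph{Step 3: higher degrees.} The law of $X$ and formula \eqref{eq:gen} are symmetric in $s$ and $M$. We may therefore realize $\phi_m(X)$ as an eigenfunction on subsets of size $s$, and Lemma \ref{lem:hyper} gives $\|\phi_m(X)\|_3\le p^{-m}$. H\"older's inequality now gives both $a_m^2\le\pi$ and $a_m^2\le\pi^{4/3}p^{-2m}$. Their geometric mean with weights $7/8$ and $1/8$ is $a_m^2\le\pi^{25/24}p^{-m/4}$. The sum over $m\ge2$ in \eqref{eq:levels} is thus at most
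\[
\pi^{25/24}\sum_{m\ge2}m^22^{-(m-2)/4}\le C\pi^{25/24}.
\]
This proves the first claim. The second follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Proposition \ref{prop:poisson} and Theorem \ref{thm:null}}

All probabilities in this subsection are conditional on $\cM$. Fix an entry $\alpha$, and let $x$ and $x+1$ lie in the support of $X_\alpha$. The \emph{$\alpha$-move at $x$} starts from the network conditioned on $X_\alpha=x$. It marks a uniformly chosen unmarked pair of $S_\alpha$, and it unmarks a uniformly chosen marked pair of the same block outside $S_\alpha$. By symmetry, the result has the law of the network conditioned on $X_\alpha=x+1$. Write $P_x$ for probabilities under this move.

Put $\kappa_w(x)=\Cov(\one\{X_\alpha>w\},\one\{X_\alpha>x\})\in[0,1]$. For a bounded random variable $F$, expanding $E(F\mid X_\alpha)$ in the indicators $\one\{X_\alpha>x\}$ gives
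\begin{equation}\label{eq:cov}
\Cov(\one\{X_\alpha>w\},F)=\sum_x\kappa_w(x)\{E(F\mid X_\alpha=x+1)-E(F\mid X_\alpha=x)\}.
\end{equation}
For $\beta\ne\alpha$ define
\[
Q_{\alpha\beta}(w,z)=\sum_x\kappa_w(x)\,P_x(\text{the move changes }\one\{X_\beta>z\}).
\]
This vanishes if the two entries belong to different blocks.

\begin{lemma}\label{lem:cross}
Let $\alpha\ne\beta$ in $I$ belong to the same block, and let $w$ and $z$ be admissible for $X_\alpha$ and $X_\beta$ respectively. With $r_\alpha=\{s_\alpha/(N_\alpha-s_\alpha)\}^{1/2}$,
\[
Q_{\alpha\beta}(w,z)\le Cr_\alpha r_\beta\,\pi_\alpha(w)^{25/48}\pi_\beta(z)^{1/2}.
\]
\end{lemma}

\begin{proof}
We drop the subscript $\alpha$, use primes for $\beta$, and put $r=r_\alpha r_\beta$. If $N\le6$, then $\pi(w),\pi'(z)\ge1/20$, $r\ge1/5$ and $Q\le6$, so the claim holds. Assume $N>6$. Both counts are non-constant, so neither node is alone in its community. There are three cases.
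\begin{itemize}
\item The block is off-diagonal and both nodes lie in one community, of size $a$. By step (a), $a\ge3$. The sets $S,S'$ are disjoint, $s/N=1/a$ and $r=1/(a-1)$.
\item The block is off-diagonal and the nodes lie in different communities, of sizes $a,a'\ge2$. Then $|S\cap S'|=1$, $N=aa'=ss'$, $s/N=1/a$ and $r^{-2}=(a-1)(a'-1)$.
\item The block is diagonal, for a community of size $a\ge5$. Then $|S\cap S'|=1$, $N\le(a-1)^2=ss'$, $s/N=2/a$ and $r=2/(a-2)$.
\end{itemize}
In each case $s,s'\le N/2$ and $r^4\le s/N$, so Lemma \ref{lem:decor} applies. It bounds $|\Cov(\one\{X>w\},\one\{X'>z\})|$ by the right side of the claim. In the first case the move can only decrease $X'$. By \eqref{eq:cov}, $Q$ then equals this absolute covariance, and we are done.

In the other two cases let $e$ be the common pair, and let $Y$ count the marked pairs in $S'\setminus\{e\}$. Note that $s'\ge2$. Let $U_x=P_x(X'\text{ goes from }z\text{ to }z+1)$. By \eqref{eq:cov},
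\[
Q=2\sum_x\kappa_w(x)U_x-\Cov(\one\{X>w\},\one\{X'>z\}),
\]
so it suffices to bound the sum. We first show that
\begin{equation}\label{eq:up}
z\ge\max(1,\mu'/4)\quad\Longrightarrow\quad\sum_x\kappa_w(x)U_x\le Cr\,\pi(w)^{25/48}P(X'>z)^{1/2}.
\end{equation}

The count $X'$ rises from $z$ to $z+1$ exactly when $e$ is the newly marked pair, $Y=z$, and the newly unmarked pair is not in $S'$. The first event has probability $1/s$ and is independent of the other two. Let $D_x=P_x(Y\text{ goes from }z\text{ to }z-1)$. Then
\[
U_x=\frac{M-x-z}{s(M-x)}P(Y=z\mid X=x),\qquad D_x=\frac z{M-x}P(Y=z\mid X=x).
\]
Thus $U_x\le\theta D_x$ with $\theta=(M-z)/(sz)$. The move can only decrease $Y$. By \eqref{eq:cov} and Lemma \ref{lem:decor}, applied to the disjoint sets $S$ and $S'\setminus\{e\}$,
\[
\sum_x\kappa_w(x)U_x\le\theta\,|\Cov(\one\{X>w\},\one\{Y\ge z\})|\le Cr\,\pi(w)^{25/48}\,\theta P(Y\ge z)^{1/2}.
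\]
Since $N\le ss'$, we have $\theta\le\mu'/z\le4$. Computing $P(Y=z,\ e\text{ marked})$ in two ways gives
\[
P(Y=z)\frac{M-z}{N-s'+1}=P(X'=z+1)\frac{z+1}{s'},
\]
so $\theta P(Y=z)\le2P(X'>z)$. Together with $P(Y>z)\le P(X'>z)$, this gives $\theta^2P(Y\ge z)\le24P(X'>z)$, which proves \eqref{eq:up}.

Now put $\bar X'=s'-X'$, $\bar\mu'=s'-\mu'$ and $\bar z=s'-1-z$. The move run backwards is a move of the same kind for the unmarked pairs, and $U_x$ is the probability that it takes $\bar X'$ from $\bar z$ to $\bar z+1$. The argument above used $M\le N/2$ only through Lemma \ref{lem:decor}, whose conclusion covers every event determined by $Y$. Repeating it for the unmarked pairs gives
\begin{equation}\label{eq:down}
\bar z\ge\max(1,\bar\mu'/4)\quad\Longrightarrow\quad\sum_x\kappa_w(x)U_x\le Cr\,\pi(w)^{25/48}P(X'\le z)^{1/2}.
\end{equation}

It remains to check that one of the two bounds always suffices. If $1\le z<\mu'/4$, Chebyshev's inequality gives $P(X'\le z)\le16/(9\mu')<1/2$. So $z\ge1$ and $P(X'>z)\le1/2$ together imply $z\ge\mu'/4$. The same implication holds for $\bar X'$ and $\bar z$.
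\begin{itemize}
\item If $z\ge1$ and $P(X'>z)\le1/2$, use \eqref{eq:up}.
\item If $z\ge1$ and $P(X'>z)>1/2$, then $\bar z\ge1$, because $P(X'=s')\le M/N\le1/2$. Also $P(\bar X'>\bar z)=\pi'(z)<1/2$. Use \eqref{eq:down}.
\item If $z=0$, then $\mu'\ge1/2$ by admissibility. Hence $P(X'>0)\ge1-e^{-1/2}>1/3$, and so $P(X'=0)\le3\pi'(0)$. As $\bar z=s'-1\ge s'/2\ge1$, we may use \eqref{eq:down}.\qedhere
\end{itemize}
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:poisson}.}
We may assume $\Lambda>0$. Take $f$ from Lemma \ref{lem:stein}, and let $W_\alpha$ be $W$ without its $\alpha$th term. Then
\begin{align}
E\{\Lambda f(W+1)-Wf(W)\}={}&\sum_\alpha\tau_\alpha E\{f(W+1)-f(W_\alpha+1)\}\notag\\
&-\sum_\alpha\Cov\{g_\alpha(X_\alpha),f(W_\alpha+1)\}.\label{eq:stein}
\end{align}
The first sum is at most $\Lambda^{-1}\sum_\alpha\tau_\alpha^2\le\max_\alpha\tau_\alpha$ in absolute value.

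For the second sum, perform the $\alpha$-move while keeping all $\xi_\beta$ fixed. This shows that
\begin{multline*}
\bigl|E\{f(W_\alpha+1)\mid X_\alpha=x+1\}-E\{f(W_\alpha+1)\mid X_\alpha=x\}\bigr|\\
\le\frac1\Lambda\sum_{\beta\ne\alpha}\sum_z|\Delta g_\beta(z)|\,P_x(\text{the move changes }\one\{X_\beta>z\}).
\end{multline*}
Expand $g_\alpha$ in the indicators $\one\{X_\alpha>w\}$ and use \eqref{eq:cov}. The second sum in \eqref{eq:stein} is then at most
\begin{equation}\label{eq:second}
\frac1\Lambda\sum_{\alpha\ne\beta}\sum_{w,z}|\Delta g_\alpha(w)|\,|\Delta g_\beta(z)|\,Q_{\alpha\beta}(w,z)
\end{equation}
in absolute value. Only admissible $w$ and $z$ contribute.

A monotone function $g$ with values in $[0,1]$ satisfies $\sum_w|\Delta g(w)|\le1$ and $\sum_w|\Delta g(w)|\pi(w)\le Eg(X)$. Applying Jensen's inequality to the two monotone parts of $g_\alpha$ gives
\begin{equation}\label{eq:jensen}
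\sum_w|\Delta g_\alpha(w)|\,\pi_\alpha(w)^t\le2\tau_\alpha^t,\qquad0<t\le1.
\end{equation}
By Lemma \ref{lem:cross}, the expression \eqref{eq:second} is therefore at most
\[
\frac C\Lambda\max_\alpha\tau_\alpha^{1/48}\sum_{\text{blocks}}\Bigl(\sum_\alpha r_\alpha\tau_\alpha^{1/2}\Bigr)^2,
\]
where the inner sum runs over the entries of the block with non-constant counts. Over these entries $\sum r_\alpha^2\le6$. Indeed, each side of an off-diagonal block contributes at most $a/(a-1)$ with $a\ge2$, and a diagonal block contributes at most $2a/(a-2)$ with $a\ge3$. By the Cauchy--Schwarz inequality, the sum over blocks is at most $6\Lambda$. Lemma \ref{lem:stein} completes the proof.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:null}.}
Let $t=2\{1-\Phi(x)\}$. Given $A$, the events $\{|Z_\alpha|>x\}$ are independent, with probabilities
\[
g_\alpha(X_\alpha)=P(Z_\alpha>x\mid X_\alpha)+P(Z_\alpha<-x\mid X_\alpha).
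\]
By \eqref{eq:score} and step (b), $g_\alpha$ is a tail function with mean $t$. If $t\le\nu^{-1}\log\nu$, Proposition \ref{prop:poisson} gives
\[
|P(L_n^*\le x)-(1-t)^\nu|\le Ct^{1/48}+|e^{-\nu t}-(1-t)^\nu|\le Ct^{1/48}+\nu t^2\le C\nu^{-1/50}.
\]
For larger $t$, both $P(L_n^*\le x)$ and $(1-t)^\nu$ are at most their values at $t=\nu^{-1}\log\nu$, and those values are at most $C\nu^{-1/50}$. This proves \eqref{eq:main}.

Finally, $\nu\ge n/2\to\infty$. If $x^2=2\log(2\nu)-\log\log(2\nu)+y$, Mills' ratio gives $\nu t\to e^{-y/2}/(2\sqrt\pi)$. This proves the second statement in \eqref{eq:gumbel}, which implies the first.\qed

\subsection{Proof of Theorem \ref{thm:power}, Theorem \ref{thm:raw} and Corollary \ref{cor:raw}}

\noindent{\bf Proof of Theorem \ref{thm:power}.}
(i) Drop the subscript $\alpha$. We treat $q>p$; for $q<p$, exchange edges and non-edges. Let $D$ be the number of edges in $S$, and let $\widehat p$ be the edge density of the block. Use $K\le s(q-p)^2/\{p(1-p)\}$, $q(1-q)\le p(1-p)+(q-p)$ and $Np\ge sq$. These give
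\[
\frac{\Var D}{s^2(q-p)^2}\le\frac1K+\frac1{s(q-p)},\qquad
\frac{\Var\widehat p}{(q-p)^2}\le\frac1K,\qquad
\frac{\Var\widehat p}{p^2}\le\frac1{s(q-p)}.
\]
All three bounds tend to zero. Hence, for fixed $\eta\in(0,1/4)$, with probability tending to one,
\[
(D-1)/s\ge q':=q-\eta(q-p),\qquad\widehat p\le p':=p+\eta\min(p,q-p).
\]
Step (b) merges at most two adjacent values. So $1-\Phi(|Z|)$ is at most the conditional null probability of at least $D-1$ edges in $S$. On the event above, Lemma \ref{lem:hyp}(ii) bounds this probability by $\exp\{-s\kl(q',p')\}$.

To compare the two divergences, write
\[
\kl(q,p)=(q-p)^2\int_0^1\frac{1-t}{y_t(1-y_t)}\,dt,\qquad y_t=(1-t)p+tq.
\]
The integrand is nonincreasing in $t$. Define $y'_t$ in the same way from $p'$ and $q'$. For $t\le1-\sqrt\eta$ we have $y'_t\le(1+\eta)y_t$ and $1-y'_t\le(1+\sqrt\eta)(1-y_t)$. Therefore
\begin{equation}\label{eq:kl}
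\kl(q',p')\ge\frac{(1-2\eta)^2(1-\sqrt\eta)}{(1+\eta)(1+\sqrt\eta)}\kl(q,p).
\end{equation}
For small $\eta$ we obtain $1-\Phi(|Z|)\le\nu^{-1-3\epsilon/4}$ with probability tending to one. Then $Z^2\ge\{2+3\epsilon/2-o(1)\}\log\nu$, which proves (i).

(ii) Let $J$ be the set of entries $(i,v)$ with $\sigma_0(i)<v$, so that $|J|=n(k_0-1)/2\ge\nu/4$. Let $P_0$ be the model $(\sigma_0,B)$ and $R_\alpha=dP_\alpha/dP_0$. The sets $S_\alpha$, $\alpha\in J$, are disjoint, so the $R_\alpha$ are independent under $P_0$.

Under $P_\alpha$, the mean of $\log R_\alpha$ is at most $(1-\epsilon)\log\nu$. Because the log-odds differences are bounded, its variance is at most a constant times its mean. By Chebyshev's inequality, $R'_\alpha=R_\alpha\one\{R_\alpha\le\nu^{1-\epsilon/2}\}$ satisfies $E_0R'_\alpha=1-o(1)$ uniformly in $\alpha$. The average of the $R'_\alpha$ has null variance at most $\nu^{1-\epsilon/2}/|J|\to0$. Hence $|J|^{-1}\sum_\alpha R_\alpha\to1$ in $L^1(P_0)$. The average power of any test is thus its size plus $o(1)$.

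The equivalence stated after the theorem follows from \eqref{eq:kl} and the monotonicity of $\kl$, since $p_\alpha=B_{uv}+(B'_{uv}-B_{uv})k_0/n$ with $u=\sigma_0(i)$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:raw}.}
Condition on $\cM$. We may assume $n_{\min}\ge3$, so that $I$ contains all entries. Suppose that $x<x_0$, and let $(i,v)$ attain the maximum defining $x_0$. Its block has a marked pair, so $X_{jv}\ge1$ for some $j$ in the community of $i$. Hence $L_n\ge x_0>x$ surely.

Now let $x\ge x_0$, and define $g_\alpha(X_\alpha)=\one\{|\widehat\rho_\alpha|>x\}$. If $0<\mu_\alpha<1/2$, then $g_\alpha(0)=g_\alpha(1)=0$. So the $g_\alpha$ are tail functions. Nodes in one community have identically distributed counts, which gives $\tau_\alpha\le\Lambda_n(x)/n_{\min}$. If $\Lambda_n(x)\le\log n_{\min}$, the claim follows from Proposition \ref{prop:poisson}.

Otherwise, multiply each $g_\alpha$ by $(\log n_{\min})/\Lambda_n(x)$. This can only decrease $W$, so the proposition gives
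\[
P(L_n\le x)\le n_{\min}^{-1}+C(n_{\min}^{-1}\log n_{\min})^{1/48}.
\]
In this case $e^{-\Lambda_n(x)}\le n_{\min}^{-1}$ as well.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor:raw}.}
In all three parts $V_n/\log n\to\infty$ and $n_{\min}\ge V_n$, so $\nu=k_0n$ for large $n$. By Chernoff's inequality, with probability tending to one every block has $M\ge NB_{uv}(1-B_{uv})/2$. Condition on such an $\cM$. Then $x_0=0$, and every count has variance $b_\alpha^2\ge V_n/16$. Put $G_\alpha=(X_\alpha-\mu_\alpha)/b_\alpha$. By the variance formula,
\[
\widehat\rho_\alpha^{\,2}=G_\alpha^2\{1+O(1/n_{\min})\}.
\]

(i) For $x$ of order $\sqrt{\log n}$, Lemma \ref{lem:hyp}(iii) gives $\Lambda_n(x)=\nu\exp[-\{1+o(1)\}x^2/2]$. Apply Theorem \ref{thm:raw} with $x^2=(2\pm\epsilon)\log\nu$.

(ii) By Lemma \ref{lem:hyp}(iii), both tails of $G_\alpha$ are $1+o(1)$ times the normal tails, uniformly in $\alpha$ and for arguments of size at most $4\sqrt{\log n}$. A union bound gives $\max_\alpha|G_\alpha|\le3\sqrt{\log n}$ with probability tending to one. The lattice span of $G_\alpha$ is $1/b_\alpha=o(1/\sqrt{\log n})$. On this event \eqref{eq:score} therefore gives $Z_\alpha=G_\alpha+o\{1/(1+|G_\alpha|)\}$, uniformly in $\alpha$. Hence $\max_\alpha|Z_\alpha^2-\widehat\rho_\alpha^{\,2}|\to0$.

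(iii) With probability tending to one, every off-diagonal block also has $M/N=q+o(1)$. For the $n(k_0-1)$ entries in these blocks, $b^2$ is of order $a$ and $\zeta/b^2\to1-2q>0$. Fix $y$ and let $x^2=2\log(2\nu)-\log\log(2\nu)+y$. Then $x^4/a\to0$ and $\zeta x^3/b^3\to\infty$, while $\nu\{1-\Phi(x)\}$ has a positive limit. By Lemma \ref{lem:hyp}(iii), $\Lambda_n(x)\to\infty$. Theorem \ref{thm:raw} gives $P(T_n\le y)\to0$.\qed

\subsection{Proof of Theorem \ref{thm:dc}}

Given the number of edges between each pair of communities, the edge ends in community $u$ are assigned to its nodes independently, with probabilities proportional to $\omega_i$. This includes both ends of each edge inside $u$. Give each end a row label, which is its node, and a column label, which is the community of the opposite end. Given the degrees as well, all assignments with these degrees are equally likely. Thus, given $\mathcal D$, the tables are independent. Each is obtained by matching a fixed list of row labels with a fixed list of column labels uniformly at random.

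We prove Proposition \ref{prop:poisson} for the retained cells. The proof of Theorem \ref{thm:null} then applies unchanged.

Fix a table with total $N>0$ and margins $d_i$ and $m_v$. Retained rows and columns have totals at most $N/2$. For these put
\[
r_i^2=\frac{d_i}{N-d_i},\qquad t_v^2=\frac{m_v}{N-m_v},
\]
so that $\sum_ir_i^2\le2$ and $\sum_vt_v^2\le2$. If $i\ne j$ are retained, the discarded row has total at least $d_j$. Therefore
\[
r_i^2r_j^2=\frac{d_j}{N-d_i}\cdot\frac{d_i}{N-d_j}\le\frac12\cdot\frac{2d_i}N=\frac{d_i}N.
\]
So Lemma \ref{lem:decor} applies to two non-constant retained cells in one column, with the two rows as $S,S'$ and the column as $\Omega$. By symmetry it also applies to two such cells in one row.

For $\alpha=(i,v)$, define the $\alpha$-move as follows. Choose uniformly an end in row $i$ outside column $v$, and an end in column $v$ outside row $i$. Exchange their column labels. The number of possible moves from a configuration depends only on $X_\alpha$, and so does the number of moves leading to it. Hence the move carries the law given $X_\alpha=x$ to the law given $X_\alpha=x+1$. The other cells in row $i$ or column $v$ can only decrease, and all remaining cells can only increase. By \eqref{eq:cov},
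\[
Q_{\alpha\beta}(w,z)=|\Cov(\one\{X_\alpha>w\},\one\{X_\beta>z\})|.
\]

Let $\beta=(j,v')$ be another retained cell of this table, and let $w,z$ be admissible. We claim that
\begin{equation}\label{eq:table}
Q_{\alpha\beta}(w,z)\le C\,\Gamma_{\alpha\beta}\,\pi_\alpha(w)^{25/48}\pi_\beta(z)^{1/2},\qquad
\Gamma=(\mathrm{Id}+rr^\top)\otimes(\mathrm{Id}+tt^\top).
\end{equation}
If the cells share a row or a column, this is Lemma \ref{lem:decor}. Suppose they share neither. Given all of column $v$, we have $X_{jv'}\sim\Hyp(N-m_v,d_j-X_{jv},m_{v'})$. So $X_\alpha$ and $X_\beta$ are conditionally independent given $X_{jv}$, and
\[
Q_{\alpha\beta}(w,z)\le\|P(X_\alpha>w\mid X_{jv})-P(X_\alpha>w)\|_2\,\|P(X_\beta>z\mid X_{jv})-P(X_\beta>z)\|_2.
\]
The cell $(j,v)$ is retained, and it shares a column with $\alpha$ and a row with $\beta$. Applying Lemma \ref{lem:decor} to each factor proves \eqref{eq:table}.

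The operator norm of $\Gamma$ is at most 9, so $\sum_{\alpha,\beta}\Gamma_{\alpha\beta}(\tau_\alpha\tau_\beta)^{1/2}\le9\sum_\alpha\tau_\alpha$ within each table. Cells in different tables have $Q_{\alpha\beta}=0$. By \eqref{eq:jensen} and \eqref{eq:table}, the expression \eqref{eq:second} is at most $C\max_\alpha\tau_\alpha^{1/48}$, as required.\qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barbour, A. D., Holst, L. and Janson, S. (1992). \emph{Poisson Approximation}. Oxford University Press.

Bickel, P. J. and Sarkar, P. (2016). Hypothesis testing for automated community detection in networks. \emph{J. R. Stat. Soc. B} 78, 253--273.

Bollob\'as, B. (1980). The distribution of the maximum degree of a random graph. \emph{Discrete Math.} 32, 201--203.

Diaconis, P., Khare, K. and Saloff-Coste, L. (2008). Gibbs sampling, exponential families and orthogonal polynomials. \emph{Statist. Sci.} 23, 151--178.

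Diaconis, P. and Saloff-Coste, L. (1996). Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.} 6, 695--750.

Diaconis, P. and Simper, M. (2021). Statistical enumeration of groups by double cosets. arXiv:2102.04576.

Dunn, P. K. and Smyth, G. K. (1996). Randomized quantile residuals. \emph{J. Comput. Graph. Statist.} 5, 236--244.

Feller, W. (1943). Generalization of a probability limit theorem of Cram\'er. \emph{Trans. Amer. Math. Soc.} 54, 361--372.

Fuchs, C. and Kenett, R. (1980). A test for detecting outlying cells in the multinomial distribution and two-way contingency tables. \emph{J. Amer. Statist. Assoc.} 75, 395--398.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

Holland, P. W., Laskey, K. B. and Leinhardt, S. (1983). Stochastic blockmodels: first steps. \emph{Social Networks} 5, 109--137.

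Hu, J., Zhang, J., Qin, H., Yan, T. and Zhu, J. (2021). Using maximum entry-wise deviation to test the goodness of fit for stochastic block models. \emph{J. Amer. Statist. Assoc.} 116, 1373--1382. Statements are cited from arXiv:1703.06558.

Jiang, T. (2004). The asymptotic distributions of the largest entries of sample correlation matrices. \emph{Ann. Appl. Probab.} 14, 865--880.

Jin, J., Ke, Z. T., Tang, J. and Wang, J. (2025). Network goodness-of-fit for the block-model family. arXiv:2502.08609.

Karrer, B. and Newman, M. E. J. (2011). Stochastic blockmodels and community structure in networks. \emph{Phys. Rev. E} 83, 016107.

Karwa, V., Pati, D., Petrovi\'c, S., et al. (2016). Exact tests for stochastic block models. arXiv:1612.06040.

Lancichinetti, A., Radicchi, F. and Ramasco, J. J. (2010). Statistical significance of communities in networks. \emph{Phys. Rev. E} 81, 046110.

Lee, T.-Y. and Yau, H.-T. (1998). Logarithmic Sobolev inequality for some models of random walks. \emph{Ann. Probab.} 26, 1855--1873.

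Lei, J. (2016). A goodness-of-fit test for stochastic block models. \emph{Ann. Statist.} 44, 401--424.

Malinovsky, Y. (2022). A note on the distribution of the extreme degrees of a random graph via the Stein--Chen method. arXiv:2204.05881.

Salez, J. (2021). A sharp log-Sobolev inequality for the multislice. \emph{Ann. H. Lebesgue} 4, 1143--1161. Numbering follows arXiv:2004.05833.

Vatutin, V. A. and Mikhailov, V. G. (1982). Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles. \emph{Theory Probab. Appl.} 27, 734--743.

Wu, Y., Ding, X., Zhang, J., Lan, W. and Tsai, C.-L. (2026). A spectral inference method for determining the number of communities in networks. arXiv:2603.04315.

Wu, Y., Lan, W., Feng, L. and Tsai, C.-L. (2025). A goodness-of-fit test for sparse networks. arXiv:2503.11990.

Zhang, L. and Amini, A. A. (2023). Adjusted chi-square test for degree-corrected block models. \emph{Ann. Statist.} 51, 2366--2385.

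\endgroup
\end{document}
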